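# One touching argument for the small-diffusion profiles of an SIS model with power incidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng, Salako and Wu determined the limits of the endemic equilibria of a diffusive SIS model with incidence $S^qI^p$ as one or both diffusion rates tend to zero. We give a short proof of all three of their main theorems, including existence. The limits follow from one pointwise estimate, valid for all diffusion rates, whose proof uses only the second-derivative test.

## 1. The theorems

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain with outer normal $\nu$. Let $\beta,\gamma$ be positive Hölder continuous functions on $\bar\Omega$, and let $0<p\le1$ and $q,N,d_S,d_I>0$. An *endemic equilibrium* (EE) is a nonnegative $C^2(\bar\Omega)$ solution, with $I\not\equiv0$, of
$$
d_S\Delta S=\beta S^qI^p-\gamma I=-d_I\Delta I,\qquad \partial_\nu S=\partial_\nu I=0,\qquad \int_\Omega(S+I)=N. \tag{1}
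$$
Write $\langle f\rangle$ for the average of $f$ over $\Omega$, and $\operatorname{osc}f=f_{\max}-f_{\min}$. Put
$$
m=\frac N{|\Omega|},\quad r=\frac\gamma\beta,\quad \rho=r^{1/q},\quad \theta=\frac{1-p}q,\quad \sigma=\frac{d_I}{d_S},\quad \Omega_*=\{x\in\bar\Omega:r(x)=r_{\min}\},
$$
$$
\lambda=\min_{0\ne\varphi\in H^1(\Omega)}\frac{\int_\Omega(d_I|\nabla\varphi|^2+\gamma\varphi^2)}{\int_\Omega\beta\varphi^2},\qquad \mathcal R_0=\frac{m^q}\lambda .
$$
Unless stated otherwise, limits of functions are uniform on $\bar\Omega$ and hold for every choice of EEs.

**Theorem A.** *Let $p<1$. An EE exists for all $d_S,d_I$. For each $\tau\in[0,1]$ there is exactly one pair $(\hat S,\hat I)$ of positive continuous functions such that*
$$
\hat S=\rho\hat I^{\theta},\qquad (1-\tau)\hat S+\tau\hat I\ \text{ is constant},\qquad \langle\hat S+\hat I\rangle=m .
$$
*If $\min(d_S,d_I)\to0$ and $d_I/(d_S+d_I)\to\tau$, then $(S,I)\to(\hat S,\hat I)$.*

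**Theorem B.** *Let $p=1$ and $m>\rho_{\min}$. For all small $d_I$, an EE exists for every $d_S$. For each $s>0$ there is a unique $\hat k_s>0$ such that*
$$
\hat S_s=\min(\hat k_s,\rho),\qquad \hat I_s=(\hat k_s-\rho)_+/s
$$
*satisfy $\langle\hat S_s+\hat I_s\rangle=m$. Moreover:*

**(a)** *Let $d_I\to0$ with $d_S$ fixed or, more generally, let $\sigma\to0$ with $d_S$ bounded above. Then $S\to\rho_{\min}$, $\int_\Omega I\to N-|\Omega|\rho_{\min}$, and $I\to0$ locally uniformly in $\bar\Omega\setminus\Omega_*$. Along a subsequence, $I$ converges weakly-star to a nonnegative measure on $\Omega_*$ of mass $N-|\Omega|\rho_{\min}$. If $\Omega_*$ is finite, this is a combination of Dirac masses.*

**(b)** *If $d_I\to0$ and $\sigma\to s\in(0,\infty)$, then $(S,I)\to(\hat S_s,\hat I_s)$.*

**(c)** *Let $s\to\infty$.*

- *If $m\le\langle\rho\rangle$, then $\hat k_s\to\hat k_\infty$ and $(\hat S_s,\hat I_s)\to(\min(\hat k_\infty,\rho),0)$. Here $\hat k_\infty$ is the unique root of $\langle\min(k,\rho)\rangle=m$ in $(\rho_{\min},\rho_{\max}]$. It equals $\rho_{\max}$ exactly when $m=\langle\rho\rangle$.*
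- *If $m>\langle\rho\rangle$, then $\hat k_s=\langle\rho\rangle+s(m-\langle\rho\rangle)$ for large $s$, and $(\hat S_s,\hat I_s)\to(\rho,m-\langle\rho\rangle)$.*

**(d)** *Let $s\to0$. Then $\hat k_s\to\rho_{\min}$, $\hat S_s\to\rho_{\min}$, $\int_\Omega\hat I_s\to N-|\Omega|\rho_{\min}$, and $\hat I_s\to0$ locally uniformly in $\bar\Omega\setminus\Omega_*$. If $|\Omega_*|>0$, then $\hat I_s\to(N-|\Omega|\rho_{\min})/|\Omega_*|$ uniformly on $\Omega_*$.*

**Theorem C.** *Let $p=1$, and fix $d_I$ with $\mathcal R_0>1$. An EE exists for every $d_S$. As $d_S\to0$, the following hold.*

**(a)** *If $m<\langle\rho\rangle$, then $I\le Cd_S$, with one constant $C$ for all $d_S>0$. Along a subsequence,*
$$
S\to S^*=\frac{N(1-d_II^*)}{\int_\Omega(1-d_II^*)},
$$
*where $0<I^*<1/d_I$ is a classical solution of $d_I\Delta I^*+\beta((S^*)^q-r)I^*=0$, $\partial_\nu I^*=0$.*

**(b)** *If $m=\langle\rho\rangle$, then $I\to0$. Along a subsequence, $S$ converges either to $\rho$ or to some $S^*$ as in (a).*

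**(c)** *If $m>\langle\rho\rangle$, one can choose an EE for each small $d_S$ so that $(S,I)\to(\rho,m-\langle\rho\rangle)$.*

### Previous results

These statements contain the three main theorems of Peng, Salako and Wu [9]:

| Result in [9] | Part (i), $p=1$ | Part (ii), $p<1$ |
|---|---|---|
| Theorem 2.1: $d_I\to0$ | B(a) | A with $\tau=0$ |
| Theorem 2.2: $d_S\to0$ | C | A with $\tau=1$ |
| Theorem 2.3: $d_I\to0$, $\sigma\to s$ | B(b)–(d) | A with $\tau=s/(1+s)$ |

Several special cases were known earlier. For $p=q=1$, B(b) is due to Wu and Zou [13], while B(a), C(a) and C(c) go back to Castellano and Salako [4]; see also [5, 10]. Li, Zhou and Zhou [7] treated cases of Theorem A in one dimension.

The only proof in full generality that I know is the one in [9]. It treats the six entries of the table separately, and it takes existence from the persistence theory of the parabolic system [11]. It appeals to singular perturbation theory seven times. It also uses Schauder and $W^{2,\ell}$ compactness, Harnack's inequality, and local estimates for subharmonic functions.

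### What is new

The contribution is the proof. One estimate, Proposition 2, replaces all the singular perturbation arguments. It also gives the decay of $I$ away from $\Omega_*$, up to the boundary. No passage to the limit in Theorems A–C uses elliptic compactness or Harnack's inequality, and no parabolic theory is needed. The proof also covers, at no extra cost, simultaneous limits with $\tau\in\{0,1\}$ in Theorem A and varying $d_S$ in B(a).

Several ingredients are borrowed. The reduction to a scalar equation comes from Allen, Bolker, Lou and Nevai [1]. Parametrizing solutions by a constant and then matching the mass follows [4, 5]. The boundary form of the second-derivative test is familiar from Lou and Ni [8]. Touching by a localized barrier and comparing ratios are classical devices for logistic equations [3].

Besides the strong maximum principle and Hopf's lemma [6], we use two textbook facts, both only in Section 3.

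**(F1)** There is $\varphi\in C^2(\bar\Omega)$, positive on $\bar\Omega$, with $-d_I\Delta\varphi=\beta(\lambda-r)\varphi$ and $\partial_\nu\varphi=0$. This is the principal eigenfunction [3].

**(F2)** Let $\underline u\le\overline u$ be a classical subsolution and supersolution of $-\Delta u=f(x,u)$, $\partial_\nu u=0$. Suppose $f$ is uniformly Hölder in $x$ and Lipschitz in $u$ on $\bar\Omega\times[\min\underline u,\max\overline u]$. Then a $C^2(\bar\Omega)$ solution lies between them [2, 12].

## 2. The pointwise estimate

### The second-derivative test

Local minima are taken relative to $\bar\Omega$, and functions are $C^2$ up to the boundary.

**(T1)** *If $\partial_\nu w\ge0$ and $w$ has a local minimum at $y\in\bar\Omega$, then $\Delta w(y)\ge0$.*

Only the case $y\in\partial\Omega$ needs comment. Minimality makes the tangential derivatives vanish and gives $\partial_\nu w(y)\le0$, so $\nabla w(y)=0$. By Taylor's formula, the Hessian form is nonnegative on inward directions. By evenness and continuity it is nonnegative on all directions.

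**(T2)** *If $u,\phi>0$, $\partial_\nu u=0\ge\partial_\nu\phi$, and $u/\phi$ has a local minimum at $y$, then $-\Delta u/u\le-\Delta\phi/\phi$ at $y$.*

This is (T1) for $w=u-\frac{u(y)}{\phi(y)}\phi$. The hypotheses are needed only near $y$.

**Lemma 1.** *There are $K,\delta_0>0$, depending only on $\Omega$, with the following property. Let $0\le u\in C^2(\bar\Omega)$ satisfy $\partial_\nu u=0$, and let $x\in\bar\Omega$ and $0<\delta\le\delta_0$. Then some $y\in\bar\Omega$ satisfies*
$$
|y-x|\le\delta,\qquad u(y)\le u(x),\qquad -\Delta u(y)\le K\delta^{-2}u(y).
$$

*Proof.* The uniform exterior ball condition gives $L$ such that $2(y-x)\cdot\nu(y)\ge-L|y-x|^2$ for all $y\in\partial\Omega$ and $x\in\bar\Omega$. Fix a smooth $h\ge0$ on $\bar\Omega$ with $\partial_\nu h\ge L$. Put $\delta_0=1/(1+\|\nabla h\|_\infty)$ and
$$
\psi(y)=\delta^{-2}|y-x|^2e^{h(y)} .
$$
Then $\partial_\nu\psi\ge0$. On $\{\psi\le1\}$ we have $|y-x|\le\delta$ and $\delta^2\Delta\psi\le A$, where $A>0$ depends only on $\Omega$. On the same set,
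$$
\delta^2|\nabla\psi|=e^h\big|2(y-x)+|y-x|^2\nabla h\big|\ge e^h|y-x|,
$$
so $\delta^2|\nabla\psi|^2\ge\psi$. Hence, on $\{\psi<1\}$, the function $\phi=(1-\psi)^2$ satisfies $\partial_\nu\phi\le0$ and
$$
-\delta^2\Delta\phi\le2A(1-\psi)-2\psi=2(A+1)(1-\psi)-2\le(A+1)^2\phi .
$$
Let $K=(A+1)^2$.

If $u$ vanishes at a point of $\{\psi\le1\}$, take that point as $y$ and use (T1). Otherwise $u/\phi\to\infty$ as $\psi\to1$, so $u/\phi$ attains its minimum over $\{\psi<1\}$ at some $y$. Then $u(y)\le u(y)/\phi(y)\le u(x)$, and (T2) gives the last inequality. ∎

### Application to the system

Every EE is positive on $\bar\Omega$. Indeed, $-d_I\Delta I+\gamma I\ge0$ gives $I>0$ by the strong maximum principle and Hopf's lemma. At a zero of $S$ we would then have $d_S\Delta S=-\gamma I<0$, contrary to (T1).

By a *positive solution* we mean a pair, positive on $\bar\Omega$, that satisfies (1) except possibly for the mass constraint. For such a pair, $d_SS+d_II$ is harmonic with zero normal derivative, hence constant. The two differential equations are therefore equivalent to
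$$
S+\sigma I=k,\qquad -d_I\frac{\Delta I}{I}=\beta\,(G-r),\qquad G:=S^qI^{p-1}, \tag{2}
$$
for a constant $k>0$. The structure we use is that **both $S$ and $G$ are decreasing functions of $I$.**

At a maximum of $I$, the function $S$ is minimal, and (T1) gives $G\ge r$. At a minimum of $I$, the function $S$ is maximal, and $G\le r$. Since $S=G^{1/q}I^\theta$,
$$
\rho_{\min}I_{\max}^\theta\le S\le\rho_{\max}I_{\min}^\theta . \tag{3}
$$

Let $\omega(\delta)=\max\{|r(x)-r(y)|:|x-y|\le\delta\}$, and define
$$
\mu(t)=\inf_{0<\delta\le\delta_0}\Big(\omega(\delta)+\frac{Kt}{\beta_{\min}\delta^2}\Big).
$$
The function $\mu$ is nondecreasing and independent of $d_S,d_I$, and $\mu(t)\to0$ as $t\to0$.

**Proposition 2.** *For any positive solution, put $D=d_I\operatorname{osc}I=d_S\operatorname{osc}S$. Then, for all $x\in\bar\Omega$,*
$$
-\mu\Big(\frac D{I(x)}\Big)\le G(x)-r(x)\le\mu\Big(\frac D{I_{\max}}\Big). \tag{4}
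$$

*Proof.* Apply Lemma 1 to $I-I_{\min}$ and to $I_{\max}-I$. This gives points $y,z$ within distance $\delta$ of $x$ with $I(y)\le I(x)\le I(z)$. By (2), they satisfy
$$
[\beta(G-r)](y)\le\frac{Kd_I}{\delta^2}\,\frac{I(y)-I_{\min}}{I(y)}\le\frac K{\delta^2}\,\frac D{I_{\max}},
$$
$$
[\beta(r-G)](z)\le\frac{Kd_I}{\delta^2}\,\frac{I_{\max}-I(z)}{I(z)}\le\frac K{\delta^2}\,\frac D{I(x)} .
$$
Now $G(z)\le G(x)\le G(y)$, while $r(y)$ and $r(z)$ differ from $r(x)$ by at most $\omega(\delta)$. Taking the infimum over $\delta$ gives (4). ∎

## 3. Existence

Put $k_0=0$ if $p<1$, and $k_0=\lambda^{1/q}$ if $p=1$.

**Lemma 3.** *Fix $d_S,d_I$. A positive solution with $S+\sigma I=k$ exists exactly when $k>k_0$, and it is unique. Denote it by $(S_k,I_k)$. The map $k\mapsto I_k\in C(\bar\Omega)$ is nondecreasing and continuous, and $I_k\to0$ as $k\downarrow k_0$.*

*Proof.* By (2), we must solve
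$$
-d_I\Delta I=\beta(g(I)-r)I,\qquad 0<I<k/\sigma,\qquad g(t)=(k-\sigma t)^qt^{p-1}.
$$
If $k>k_0$, then $g(0+)>\lambda$ and $g(k/\sigma)=0$. So a small multiple of the eigenfunction $\varphi$ in (F1) is a subsolution, and a constant slightly below $k/\sigma$ is a supersolution. By (F2), a solution exists.

Next let $(S,I)$ and $(\tilde S,\tilde I)$ be positive solutions with constants $k$ and $\tilde k$. Suppose $I/\tilde I$ has a maximum $t>1$ at $y$. By (T2), $G(y)\ge\tilde G(y)$. As $S=G^{1/q}I^\theta$, we get $S(y)\ge\tilde S(y)$, that is, $\sigma(t-1)\tilde I(y)\le k-\tilde k$. So in every case
$$
I\le\Big(1+\frac{(k-\tilde k)_+}{\sigma\tilde I_{\min}}\Big)\tilde I .
$$
This proves uniqueness and monotonicity. Monotonicity bounds $I_k$ above and away from zero on compact subintervals of $(k_0,\infty)$. The same inequality then gives local Lipschitz continuity.

It remains to examine the threshold $k_0$. If $p<1$, use $0<\sigma I<k$. If $p=1$, then (T2) gives $S^q\ge\lambda$ at a maximum of $I/\varphi$. Thus $\sigma I\le k-k_0$ at that point, and
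$$
0<\sigma I\le(k-k_0)\varphi_{\max}/\varphi_{\min}\quad\text{on }\bar\Omega .
$$
In both cases $k>k_0$ is necessary, and $I_k\to0$ as $k\downarrow k_0$. ∎

The mean mass
$$
M(k)=\langle S_k+I_k\rangle=k+(1-\sigma)\langle I_k\rangle
$$
is continuous, tends to $k_0$ as $k\downarrow k_0$, and is at least $k/\max(1,\sigma)$. It therefore takes every value $m>k_0$. So an EE exists if $p<1$, and also if $p=1$ and $\mathcal R_0>1$.

If $m>\rho_{\min}$, a fixed test function supported in $\{r<m^q\}$ shows that $\lambda<m^q$ for small $d_I$. This proves the existence of EEs asserted at the start of each theorem.

## 4. Proof of Theorem A

Here $\theta>0$. Since $S_{\min}\le m$ and $I_{\min}\le m$, (3) bounds $I$ and $S$ from above. It also gives
$$
m\le S_{\max}+I_{\max}\le\rho_{\max}I_{\min}^\theta+(\rho_{\max}/\rho_{\min})^{1/\theta}I_{\min},
$$
which bounds $I$, and then $S$, from below. Thus $1/C\le S,I\le C$, with $C$ independent of $d_S,d_I$.

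It follows that $D/I\le C^2\min(d_S,d_I)\to0$. By (4), $G\to r$, so
$$
S=\rho I^\theta+o(1). \tag{5}
$$

For $c\ge0$, let $J_c(x)$ be the unique root $t\ge0$ of $(1-\tau)\rho(x)t^\theta+\tau t=c$. It is jointly continuous in $(x,c)$ and increases strictly from $0$ to $\infty$ with $c$. Hence
$$
F(c)=\langle\rho J_c^\theta+J_c\rangle
$$
is an increasing homeomorphism of $[0,\infty)$. The unique pair in Theorem A is therefore $\hat I=J_{F^{-1}(m)}$, $\hat S=\rho\hat I^\theta$.

For an EE, the constant $c=(d_SS+d_II)/(d_S+d_I)$ lies in $[1/C,C]$. By (5),
$$
(1-\tau)\rho I^\theta+\tau I=c+o(1),
$$
so $I=J_c+o(1)$. The mass constraint now gives $F(c)\to m$. Hence $c\to F^{-1}(m)$ and $(S,I)\to(\hat S,\hat I)$. ∎

## 5. Proofs of Theorems B and C

From now on $p=1$. Then $G=S^q$, and (3) reads $\rho_{\min}\le S\le\rho_{\max}$. Also $S<k$, so $k>\rho_{\min}$.

**Lemma 4.** *Along any sequence of positive solutions with $d_I/k\to0$,*
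$$
S=\min(k,\rho)+o(1),\qquad\text{equivalently}\qquad \sigma I=(k-\rho)_++o(1). \tag{6}
$$
*In particular, this holds if $d_I\to0$, or if $d_I$ is fixed and $k\to\infty$.*

*Proof.* We have $D/I=d_I\operatorname{osc}S/(k-S)$. Since $S_{\max}<k$,
$$
\frac D{I_{\max}}=d_I\,\frac{S_{\max}-S_{\min}}{k-S_{\min}}\le\frac{d_I}k\,S_{\max}\to0 .
$$
So (4) gives $S\le\min(k,\rho)+o(1)$.

Fix $\eta>0$. At points where $S\le k-\eta$,
$$
\frac DI=\frac{d_I}k\,(\operatorname{osc}S)\Big(1+\frac S{k-S}\Big)\le\frac{d_I}k\,\rho_{\max}\Big(1+\frac{\rho_{\max}}\eta\Big)\to0 .
$$
By (4), $S\ge\rho-o(1)$ uniformly at those points. Hence eventually $S\ge\min(k,\rho)-\eta$ everywhere. ∎

### Proof of Theorem B

The function
$$
F_s(k)=\big\langle\min(k,\rho)+(k-\rho)_+/s\big\rangle
$$
is an increasing homeomorphism of $[0,\infty)$ that fixes $\rho_{\min}$. So $\hat k_s=F_s^{-1}(m)$ is well defined and exceeds $\rho_{\min}$.

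**(a)** By (6), $\langle(k-\rho)_+\rangle\le\sigma m+o(1)\to0$, which forces $k\to\rho_{\min}$. Since $\rho_{\min}\le S<k$, we get $S\to\rho_{\min}$. The mass constraint gives the limit of $\int_\Omega I$.

In particular, $D=d_S\operatorname{osc}S\to0$. On a compact subset of $\bar\Omega\setminus\Omega_*$, (4) eventually gives
$$
\mu(D/I)\ge r-S^q\ge c
$$
for a constant $c>0$. So $D/I$ is bounded away from zero there, and $I\le CD\to0$. The assertion about measures follows from weak-star compactness.

**(b)** The constant $k=\langle S+\sigma I\rangle$ is bounded. So (6) gives $I=(k-\rho)_+/s+o(1)$ and $F_s(k)\to m$. Hence $k\to\hat k_s$, and $(S,I)\to(\hat S_s,\hat I_s)$.

**(c)** If $m\le\langle\rho\rangle$, then $F_s(\rho_{\max})\ge m$, so $\hat k_s\le\rho_{\max}$. Thus $\hat I_s\to0$ and $\langle\min(\hat k_s,\rho)\rangle\to m$. The claims follow because $k\mapsto\langle\min(k,\rho)\rangle$ is an increasing homeomorphism from $[\rho_{\min},\rho_{\max}]$ onto $[\rho_{\min},\langle\rho\rangle]$.

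If $m>\langle\rho\rangle$, then for large $s$ the number $\langle\rho\rangle+s(m-\langle\rho\rangle)$ exceeds $\rho_{\max}$ and solves $F_s(k)=m$. For such $s$,
$$
\hat S_s=\rho,\qquad \hat I_s=m-\langle\rho\rangle+(\langle\rho\rangle-\rho)/s .
$$

**(d)** From $\langle(\hat k_s-\rho)_+\rangle\le sm$ we get $\hat k_s\to\rho_{\min}$. This gives the limits of $\hat S_s$ and $\int_\Omega\hat I_s$. The function $\hat I_s$ vanishes outside $E_s=\{\rho<\hat k_s\}$, and these sets shrink to $\Omega_*$. On $\Omega_*$ it equals its maximum $a_s$, so
$$
a_s|\Omega_*|\le\int_\Omega\hat I_s\le a_s|E_s| .
$$
Since $|E_s|\to|\Omega_*|$, the last claim follows. ∎

### Proof of Theorem C

In terms of $S$, problem (2) reads
$$
d_I\Delta S=\beta(S^q-r)(k-S),\qquad 0<S<k,\qquad\partial_\nu S=0 . \tag{7}
$$
This does not involve $d_S$, so neither does $S_k$. Put $S_\infty=\rho$. By Lemmas 3 and 4, the map $k\mapsto S_k\in C(\bar\Omega)$ is continuous on $(k_0,\infty]$.

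Take any sequence of EEs with $d_S\to0$. Eventually $\sigma\ge1$, so $k=\langle S+\sigma I\rangle\ge m>k_0$. Pass to a subsequence with $k\to k^*\in[m,\infty]$. Since $\operatorname{osc}I\le\rho_{\max}/\sigma\to0$,
$$
(S,I)\to\big(S_{k^*},\,m-\langle S_{k^*}\rangle\big). \tag{8}
$$

Suppose $k^*<\infty$. Then $I<k/\sigma\to0$, so $\langle S_{k^*}\rangle=m$. Define $I^*$ by $S_{k^*}=k^*(1-d_II^*)$. Then $0<I^*<1/d_I$ and $k^*=N/\int_\Omega(1-d_II^*)$, and (7) becomes the equation for $I^*$ in the theorem. So the limit in (8) is $(S^*,0)$.

**(a)** For all large $k$ we have $\langle S_k\rangle>m$, which is impossible for an EE. Hence $k$ is bounded over all EEs and all $d_S>0$. This gives $I<kd_S/d_I\le Cd_S$ and $k^*<\infty$.

**(b)** The limit in (8) is $(S^*,0)$ if $k^*<\infty$, and $(\rho,0)$ if $k^*=\infty$. The original sequence was arbitrary, so $I\to0$ without passing to a subsequence.

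**(c)** For large $k$, set
$$
d_S(k)=d_I\,\frac{m-\langle S_k\rangle}{k-\langle S_k\rangle}.
$$
With this value of $d_S$, the pair $(S_k,(k-S_k)/\sigma)$ has mean mass $m$, so it is an EE. The function $d_S(k)$ is positive, continuous and tends to $0$. It therefore takes every small positive value, at points $k$ that tend to infinity as the value tends to $0$. Now apply (8) with $k^*=\infty$. ∎

This completes the proof of all three theorems.

## 6. A supplementary remark

Proposition 2.1 of [9] refines B(a) when $q=1$ and $\Omega_*$ has an interior point. It is not needed above, but the same argument gives its estimates for every $q>0$.

Assume the hypotheses of Theorem B, fix $d_S$, and let $d_I\le d_S$ be small. The EE is unique, because $M(k)$ is strictly increasing when $\sigma\le1$.

Take concentric balls $B_\delta\subset B_{2\delta}\subset\Omega_*$ with $\delta\le\delta_0$. For $x\in B_\delta$, the point $y$ in the proof of Proposition 2 has $r(y)=r_{\min}$. Since $D/I_{\max}\le d_I$, we get $S\le\rho_{\min}+Cd_I$ on $B_\delta$. Averaging $k=S+\sigma I$ over $B_\delta$ shows that $a=(k-\rho_{\min})/\sigma$ is bounded. Since $0\le S-\rho_{\min}=\sigma(a-I)$ on $\bar\Omega$, we obtain
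$$
I\le C,\qquad 0\le S-\rho_{\min}\le Cd_I,\qquad \int_\Omega|\nabla I|^2=\frac1{d_I}\int_\Omega\beta(S^q-r)I^2\le C .
$$

Along a subsequence, $a\to\hat a\ge m-\rho_{\min}>0$ and $I\rightharpoonup U$ in $H^1(\Omega)$. The limit $U$ is bounded, vanishes off $\Omega_*$, and has mass $N-|\Omega|\rho_{\min}$. Passing to the limit in the equation for $I$ gives
$$
\int_\Omega\nabla U\cdot\nabla\zeta=\frac{q\rho_{\min}^{q-1}}{d_S}\int_\Omega\beta(\hat a-U)U\zeta
$$
for every $\zeta\in H^1(\Omega)$ that vanishes off $\Omega_*$. For $q=1$, this is the weak form of the limiting boundary value problem in that proposition.
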